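\documentclass[12pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Ru}{\mathcal{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\tp}{\otimes}
\newcommand{\ve}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\gm}{\gamma}
\newcommand{\dt}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\id}{\mathrm{id}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\diag}{\mathrm{diag}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title{Quantum sphere $\Sph^4$ on a highest weight module:\\ a short proof}
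\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Mudrov's theorem that the reflection equation algebra of
$U_\hbar\bigl(\mathfrak{sp}(4)\bigr)$, acting on a certain highest weight module, quantizes the
non-Levi conjugacy class $Sp(4)/Sp(2)\times Sp(2)\simeq\Sph^4$. The quadratic equation of the class
is traded for linear relations, and these only have to be checked on one diagonal $4\times4$ matrix.
\end{abstract}
{\small \underline{AMS classification codes}: 17B10, 17B37, 53D55.}

\section{Introduction}
Semisimple conjugacy classes of a simple complex group $G$ are Poisson varieties with respect to the
Semenov-Tian-Shansky bracket, \cite{S}. The quantized coordinate ring $\C_\hbar[G]$ of the ambient group
is generated by the entries of a matrix $\Q$ over $U_\hbar(\g)$, so it acts on highest weight modules.
One may therefore try to quantize a class by taking the image of $\C_\hbar[G]$ in such a representation.
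For a class with Levi stabilizer this is achieved by a parabolic Verma module, \cite{M2}.

The smallest class whose stabilizer is not Levi is $Sp(4)/Sp(2)\times Sp(2)$, the complex sphere $\Sph^4$.
Mudrov \cite{M3} found a module $M_\la$ that serves this class. He proved that the image of $\C_\hbar[G]$ in
$\End(M_\la)$ is a quantization of $\C[\Sph^4]$, cut out by the relations $\Q^2=q^{-4}$ and $\Tr_q(\Q)=0$.
The purpose of this paper is a simpler proof of that theorem. It also yields the presentation
of the quantum sphere by five generators and the irreducibility of $M_\la$.

The proof in \cite{M3} has two parts. The quadratic relation is derived from a decomposition of
$\C^4\tp M_\la$, which requires explicit singular vectors in a tensor product and the eigenvalues of $\Q$ from \cite{M2}.
The kernel is then identified with the help of a Kostant-type theorem on the structure of $\C_\hbar[G]$ over
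its center, \cite{M1}. The extensions to other symplectic and orthogonal classes, \cite{M4,M5,AM}, also rest on
an analysis of $\C^N\tp M_\la$. The construction of the star product on even spheres in \cite{M6} quotes the operator
realization from those works, and the general theory of \cite{M7} employs extremal projectors and Shapovalov elements.

None of these tools is needed below. Modulo a defining relation of $\C_\hbar[G]$, the equations $\Q^2=q^{-4}$ and
$\Tr_q(\Q)=0$ are equivalent to a system of {\em linear} equations on the entries of $\Q$.
This system says that a certain homomorphism out of $M_\la$ vanishes, and that can be tested on its leading term.
The leading term is the numerical matrix $\diag(-q^{-2},1,1,-q^2)$, which satisfies the system by inspection.
The equation $\Q^2=q^{-4}$, read entry by entry, then supplies all commutation relations of the sphere.
They determine the action on $M_\la$ explicitly, and flatness and faithfulness follow together from the
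fact that a non-zero polynomial in one variable has finitely many roots.

Several ingredients are known. The module $M_\la$ and the final presentation are those of \cite{M3}.
Recovering an intertwiner from its leading term is the ``expectation value'' principle of Etingof and Varchenko
\cite{EV}; see \cite{KST} for irreducible highest weight modules.
The algebra we arrive at is the orthogonal quantum sphere of \cite{FRT}. A monomial basis, the Fock representation and an
idempotent $4\times 4$ matrix for it can be found in \cite{DDL}, see also \cite{LM}. Commutation relations of quantum
spheres were extracted from an idempotent in \cite{DL}, and our normal form is the usual one for generalized Weyl
algebras, \cite{B}. Our contribution is to apply the leading term principle to the linearized equations of the class, and
to replace the structure theory of $\C_\hbar[G]$ by the Fock representation.
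The only facts we quote without proof are standard properties of the quantum group, its R-matrix and the matrix $\Q$, stated
in Sections \ref{S_QG} and \ref{S_CG}.

We begin with the classical sphere and the necessary notation for $U_\hbar(\g)$. Then we
linearize the equations of the quantum class, introduce $M_\la$, and verify the linear equations on it.
The last section contains the theorem and its proof.

\section{The sphere $\Sph^4$ as a conjugacy class}
\label{S_cl}
Put $i'=5-i$ and $(\epsilon_1,\epsilon_2,\epsilon_3,\epsilon_4)=(1,1,-1,-1)$. Let $G=Sp(4)$ be the group of complex matrices
$A$ with $ACA^t=C$, where $C_{ij}=\epsilon_i\dt_{ij'}$, and let $\g$ be its Lie algebra.
The class $Sp(4)/Sp(2)\times Sp(2)$ consists of the traceless involutions in $G$.
An involution $A$ is symplectic exactly when $AC$ is skew-symmetric. The traceless matrices with the latter property are
the values at $q=1$ of
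\begin{equation}
\label{X}
X(a,b,c,y,z)=
\begin{pmatrix}
a&b&y&0\\
c&-q^2a&0&-y\\
z&0&-q^2a&q^2b\\
0&-z&q^2c&q^4a
\end{pmatrix}.
\end{equation}
At $q=1$ the square of this matrix is the scalar $a^2+bc+yz$. The class is therefore a smooth quadric, with coordinate ring
$$
\C[\Sph^4]=\C[a,b,c,y,z]/(a^2+bc+yz-1).
$$
Its Poisson bracket is
\begin{equation}
\label{PB}
\{A_1,A_2\}=\tfrac12\,(A_2r_{21}A_1-A_1rA_2+A_2A_1r-r_{21}A_1A_2),
\end{equation}
where $r$ is defined by the expansion $R=1+\hbar r+O(\hbar^2)$ of the matrix (\ref{R}) below.

By an {\em equivariant quantization} of $\C[\Sph^4]$ we mean a $U_\hbar(\g)$-module algebra that is free over $\C[[\hbar]]$
and reduces modulo $\hbar$ to the $\g$-algebra $\C[\Sph^4]$, so that $\frac1{2\hbar}[\,\cdot\,,\cdot\,]$ reduces to (\ref{PB}).
Algebras given by generators and relations over $\C[[\hbar]]$ are not completed, except for $U_\hbar(\g)$ itself.

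\section{Quantum group $U_\hbar\bigl(\mathfrak{sp}(4)\bigr)$ and its R-matrix}
\label{S_QG}
Our conventions agree with \cite{M3}; general references are \cite{D,ChP}.
In an orthonormal basis $\ve_1,\ve_2$, the positive roots are
$$
\al=\ve_1-\ve_2,\qquad \bt=2\ve_2,\qquad \gm=\al+\bt,\qquad \dt=2\al+\bt .
$$
Put $q=e^\hbar$, $q_\al=q$ and $q_\bt=q^2$. For $\mu,\nu\in\{\al,\bt\}$, the generators of $U_\hbar(\g)$ satisfy the Serre relations and
$$
[h_\mu,e_\nu]=(\mu,\nu)e_\nu,\qquad [h_\mu,f_\nu]=-(\mu,\nu)f_\nu,\qquad
[e_\mu,f_\nu]=\dt_{\mu\nu}\frac{q^{h_\mu}-q^{-h_\mu}}{q_\mu-q_\mu^{-1}}.
$$
The commuting elements $h_\mu$ depend linearly on $\mu$ and are primitive, while
$$
\Delta(e_\mu)=e_\mu\tp1+q^{h_\mu}\tp e_\mu,\qquad \Delta(f_\mu)=f_\mu\tp q^{-h_\mu}+1\tp f_\mu .
$$
Let $\F=\C((\hbar))$, and let $U\subset U_\hbar(\g)[\hbar^{-1}]$ be the Drinfeld--Jimbo algebra generated over $\F$ by
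$e_\mu$, $f_\mu$ and $q^{\pm h_{\ve_i}}$. The universal R-matrix has the form
\begin{equation}
\label{univR}
\Ru=q^{h_{\ve_1}\tp h_{\ve_1}+h_{\ve_2}\tp h_{\ve_2}}\Bigl(1\tp1+\sum_{\mu>0}\Theta_\mu\Bigr),
\qquad \Theta_\mu\in U^-[-\mu]\tp U^+[\mu].
\end{equation}
Here $U^+$ and $U^-$ are generated by the $e$'s and the $f$'s respectively, and square brackets denote weight subspaces.

The vector representation $\phi$ acts on the free $\C[[\hbar]]$-module $V$ with basis $w_1,\dots,w_4$ of weights
$(\nu_1,\dots,\nu_4)=(\ve_1,\ve_2,-\ve_2,-\ve_1)$ by
$$
e_\al\mapsto e_{12}-e_{34},\qquad f_\al\mapsto e_{21}-e_{43},\qquad e_\bt\mapsto e_{23},\qquad f_\bt\mapsto e_{32}.
$$
With $(\rho_1,\dots,\rho_4)=(2,1,-1,-2)$, the image of $\Ru$ in $\End(V\tp V)$ is
\begin{equation}
\label{R}
R=\sum_{i,j}q^{\dt_{ij}-\dt_{ij'}}e_{ii}\tp e_{jj}
+(q-q^{-1})\sum_{i>j}\bigl(e_{ij}\tp e_{ji}-q^{\rho_i-\rho_j}\epsilon_i\epsilon_j\,e_{ij}\tp e_{i'j'}\bigr).
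\end{equation}
Let $S$ be $R$ followed by the flip of the factors. There is a decomposition into submodules of ranks $10$, $5$ and $1$,
\begin{equation}
\label{VV}
V\tp V=W'\oplus W\oplus\C[[\hbar]]\xi,\qquad \xi=\sum_jq^{\rho_j}\epsilon_j\,w_{j'}\tp w_j,
\end{equation}
on which $S$ acts by $q$, $-q^{-1}$ and $-q^{-5}$ respectively, \cite{FRT}. The vector $\xi$ is invariant, and the
projector onto it is
$$
\kappa=-\frac{1}{q^4+q^2+q^{-2}+q^{-4}}\sum_{i,j}q^{\rho_i-\rho_j}\epsilon_i\epsilon_j\,e_{i'j}\tp e_{ij'}.
$$
The splitting (\ref{VV}) holds over $\C[[\hbar]]$, because $\kappa$ is regular at $q=1$ and the eigenvalue $q$ stays
distinct from the other two there.

Write $u_{ij}=w_i\tp w_j-q\,w_j\tp w_i$. The highest vector of $W$ is $u_{12}$. Applying $f_\bt,f_\al,f_\al,f_\bt$ in turn
we obtain, up to invertible factors, the basis
$$
u_{12},\quad u_{13},\quad u_0=q^{-1}w_2\tp w_3-q\,w_3\tp w_2-w_1\tp w_4+w_4\tp w_1,\quad u_{24},\quad u_{34}
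$$
of $W$.

\section{The algebra $\C_\hbar[G]$ and linear equations of the class}
\label{S_CG}
For a $4\times4$ matrix $K$ over an algebra, put $K_2=1\tp K$ and $\Tr_q(K)=\sum_jq^{2\rho_j}K_{jj}$.
The $\C[[\hbar]]$-algebra $\C_\hbar[G]$ has the entries of $K$ as generators, with relations
\begin{equation}
\label{RE}
SK_2SK_2=K_2SK_2S,\qquad K_2SK_2\kappa=-q^{-5}\kappa=\kappa K_2SK_2 .
\end{equation}
It is a $U_\hbar(\g)$-module algebra for an action that deforms conjugation and leaves the matrix $K$ and the element $\Tr_q(K)$ invariant.
The assignment
$$
K\mapsto\Q=(\phi\tp\id)(\Ru_{21}\Ru)
$$
is an equivariant homomorphism to $U_\hbar(\g)$ with the adjoint action, \cite{RS,FRT,M2}.
By (\ref{univR}), the entries of $\Q$ lie in $U$. For every $U$-module $M$, the operator $\Q$ on $V\tp M$ commutes with $U$,
since $\Ru_{21}\Ru$ commutes with the coproduct.

The second relation in (\ref{RE}) gives
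\begin{equation}
\label{symp}
K_2SK_2\,\xi=-q^{-5}\xi .
\end{equation}
For $K=\Q$ one can see this directly: by the Yang--Baxter equation, $\Q_2S\Q_2$ is the product of $S$ and the image of
$(\Delta\tp\id)(\Ru_{21}\Ru)$, and the latter fixes the invariant $\xi$.

\begin{lemma}
\label{linear}
Let $B$ be any $\C[[\hbar]]$-algebra and let $K$ be a matrix over $B$ satisfying (\ref{symp}). The following are equivalent:
\begin{enumerate}
\item[(i)] $K^2=q^{-4}$ and $\Tr_q(K)=0$;
\item[(ii)] $K_2\xi\in W\tp B$;
\item[(iii)] $K=X(a,b,c,y,z)$ for some $a,b,c,y,z\in B$.
\end{enumerate}
\end{lemma}
\begin{proof}
The map
$$
K\mapsto K_2\xi=\sum_{i,j}q^{\rho_j}\epsilon_j\,w_{j'}\tp w_i\tp K_{ij}
$$
is a bijection from matrices over $B$ onto $V\tp V\tp B$. Substitution of (\ref{X}) gives
\begin{equation}
\label{Xxi}
X_2\xi=q^{-2}u_{12}\tp y-u_{13}\tp b+q^2u_0\tp a-q\,u_{24}\tp c-q\,u_{34}\tp z ,
\end{equation}
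so (ii) is equivalent to (iii). Note also that $\kappa K_2\xi=\xi\tp\Tr_q(K)/\Tr_q(1)$.

Assume (i). Multiplying (\ref{symp}) by $K_2$ on the left we get $(S+q^{-1})K_2\xi=0$. Since $q+q^{-1}$ is invertible,
$K_2\xi$ has no component in $W'\tp B$. It has no component along $\xi$ because $\Tr_q(K)=0$. This is (ii).

Assume (ii). Then $\Tr_q(K)=0$ and $SK_2\xi=-q^{-1}K_2\xi$. Now (\ref{symp}) reads $(K^2)_2\,\xi=q^{-4}\xi$, that is, $K^2=q^{-4}$.
\end{proof}

\section{The highest weight module $M_\la$}
Fix a weight $\la$ with
$$
(\la,\bt)=0,\qquad q^{2(\la,\al)}=-q^{-2}.
$$
It is understood as the character $q^{h_{\ve_1}}\mapsto\pm\sqrt{-1}\,q^{-1}$, $q^{h_{\ve_2}}\mapsto1$, with either sign.
The value of $[e_\al,f_\al]$ at $\la$ has a pole in $\hbar$, so we take modules over $U$ and the field $\F$.
The algebra $\C_\hbar[G]$ and its quotients remain over $\C[[\hbar]]$.

Let $v$ be the highest vector of the Verma module of weight $\la$. Both $e_\al$ and $e_\bt$ kill $f_\bt v$, and the
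quotient by $Uf_\bt v$ is the parabolic Verma module $\hat M_\la\ne0$. We keep the letter $v$ for its highest vector
and for that of
$$
M_\la=\hat M_\la/Uf_\dt v,\qquad\mbox{where}\quad
f_\dt=f_\al^2f_\bt-(q^2+q^{-2})f_\al f_\bt f_\al+f_\bt f_\al^2 .
$$
A non-zero weight vector is called singular if $e_\al$ and $e_\bt$ kill it.

\begin{lemma}
\label{module}
The module $M_\la$ is non-zero and has no singular vector of weight $\la-\mu$ with $\mu\in\{\al,\bt,\gm,\dt\}$.
\end{lemma}
\begin{proof}
Put $\ell=(\la,\al)$ and $[x]=\frac{q^x-q^{-x}}{q-q^{-1}}$. The commutation relations give, in $\hat M_\la$,
\begin{equation}
\label{act}
\begin{aligned}
e_\al f_\al v&=[\ell]\,v,&\qquad e_\al f_\al^2v&=\bigl([\ell]+[\ell-2]\bigr)f_\al v,\\
e_\bt f_\bt f_\al v&=f_\al v,& e_\bt f_\bt f_\al^2v&=(q^2+q^{-2})f_\al^2v,
\end{aligned}
\end{equation}
and $e_\al f_\al f_\bt f_\al v=[\ell]f_\bt f_\al v$. Hence $e_\bt f_\dt v=0$ and, as observed in \cite{M3},
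$$
e_\al f_\dt v=\bigl([\ell]+[\ell-2]-(q^2+q^{-2})[\ell]\bigr)f_\bt f_\al v=-(q^{\ell+1}+q^{-\ell-1})f_\bt f_\al v=0 .
$$
So $Uf_\dt v=U^-f_\dt v$ does not contain $v$, and $M_\la\ne0$.

Since $f_\bt v=f_\dt v=0$ in $M_\la$, we have $M_\la[\la-\bt]=0$, and the subspaces of weights $\la-\al$, $\la-\gm$, $\la-\dt$ are spanned
by $f_\al v$, $f_\bt f_\al v$, $f_\bt f_\al^2v$ respectively. All coefficients in (\ref{act}) are non-zero, because
$[\ell]+[\ell-2]=[2][\ell-1]$ and $q^{2\ell}=-q^{-2}$. Thus each of the three vectors is sent to a non-zero multiple of $v$ by a
product of $e$'s.
\end{proof}

\section{The matrix $\Q$ on $M_\la$}
By (\ref{univR}), $\Ru$ multiplies $w_j\tp v$ by $q^{(\la,\nu_j)}$, and $\Ru_{21}$ does the same up to terms
$w_i\tp m$ with $i<j$ and $m$ of weight lower than $\la$. Therefore
\begin{equation}
\label{lead}
\Q(w_j\tp v)\in Dw_j\tp v+\sum_{i<j}w_i\tp M_\la[\la+\nu_j-\nu_i],
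\end{equation}
where $D$ is the diagonal matrix with entries $q^{2(\la,\nu_j)}$. Comparing with (\ref{X}) we see that
\begin{equation}
\label{D}
D=\diag(-q^{-2},1,1,-q^2)=X(-q^{-2},0,0,0,0).
\end{equation}

\begin{propn}
\label{relations}
The relations $\Q^2=q^{-4}$ and $\Tr_q(\Q)=0$ hold on $M_\la$.
\end{propn}
\begin{proof}
Let $Z=\F\tp(V\tp V)/W$, and consider the map
$$
\Phi\colon M_\la\to Z\tp M_\la,\qquad m\mapsto\Q_2(\xi\tp m)\bmod W\tp M_\la .
$$
It is a $U$-homomorphism, because $\xi$ is invariant and $\Q$ commutes with $U$. By Lemma \ref{linear} with $B=\End(M_\la)$, it suffices
to show that $\Phi=0$, or just that $\Phi(v)=0$.

The non-zero weights of $V\tp V$ are roots, so
$$
\Phi(v)=\Phi_0+\Phi_\al+\Phi_\bt+\Phi_\gm+\Phi_\dt,\qquad \Phi_\mu\in Z[\mu]\tp M_\la[\la-\mu].
$$
By (\ref{lead}), $\Phi_0$ is the class of $D_2\xi\tp v$. It vanishes, since $D_2\xi=-u_0\in W$ by (\ref{D}) and (\ref{Xxi}).

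Suppose $\Phi(v)\ne0$, and take a root $\mu$ of least height with $\Phi_\mu\neq0$. For $\nu=\al,\bt$, the component of
the equation $\Delta(e_\nu)\Phi(v)=0$ in $Z[\mu]\tp M_\la$ reads $(q^{h_\nu}\tp e_\nu)\Phi_\mu=0$.
So $M_\la[\la-\mu]$ contains a singular vector, contrary to Lemma \ref{module}.
\end{proof}

\section{Quantization of $\Sph^4$}
Let $\A$ be the $\C[[\hbar]]$-algebra with generators $a,b,c,y,z$ and relations
\begin{equation}
\label{A}
\begin{gathered}
ab=q^2ba,\qquad ay=q^2ya,\qquad ca=q^2ac,\qquad za=q^2az,\\
by=q^2yb,\qquad cy=q^2yc,\qquad zb=q^2bz,\qquad zc=q^2cz,\\
a^2+bc+yz=q^{-4},\qquad q^4a^2+cb+yz=q^{-4},\qquad q^4(a^2+bc)+zy=q^{-4}.
\end{gathered}
\end{equation}
In this order, they are the entries $12,13,21,31$; $14,23,32,41$; $11,22,33$ of the matrix equation $X^2=q^{-4}$.

Put $s=a^2+bc$. The last line of (\ref{A}) becomes
\begin{equation}
\label{GWA}
bc=s-a^2,\qquad cb=s-q^4a^2,\qquad yz=q^{-4}-s,\qquad zy=q^{-4}-q^4s .
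\end{equation}
By the first two lines, $yz$ commutes with $a,b,c$, hence so does $s$. The same lines give $sy=q^4ys$ and $zs=q^4sz$.
For $k\in\Z$, let $b^{[k]}$ stand for $b^k$ if $k\geqslant0$ and for $c^{-k}$ if $k<0$. Define $y^{[k]}$ from $y$ and $z$ in the same way.

\begin{lemma}
\label{Fock}
Let $\A$ act on an $\F$-vector space containing a vector $v\neq0$ with $av=-q^{-2}v$ and $cv=zv=0$. Then the action is faithful, and
the monomials $a^is^jb^{[k]}y^{[l]}$ with $i,j\geqslant0$ and $k,l\in\Z$ form a $\C[[\hbar]]$-basis of $\A$.
\end{lemma}
\begin{proof}
Up to powers of $q$, the elements $a$ and $s$ commute with all generators, and $b,c$ commute with $y,z$. The products
$bc,cb,yz,zy$ are polynomials in $a,s$ by (\ref{GWA}). Therefore every $x\in\A$ is a finite sum
$$
x=\sum_{k,l\in\Z}p_{kl}(a,s)\,b^{[k]}y^{[l]}
$$
with polynomials $p_{kl}$ over $\C[[\hbar]]$. Both assertions follow if we show that $x$ acts by zero only when all $p_{kl}$ vanish.

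Put $v_{mn}=b^my^nv$ for $m,n\geqslant0$. As $sv=(q^{-4}-yz)v=q^{-4}v$, we obtain
\begin{equation}
\label{Fockrep}
\begin{aligned}
a\,v_{mn}&=-q^{2m+2n-2}v_{mn},&\qquad s\,v_{mn}&=q^{4n-4}v_{mn},\\
b\,v_{mn}&=v_{m+1,n},& c\,v_{m+1,n}&=q^{4n-4}(1-q^{4m+4})\,v_{mn},\\
y\,v_{mn}&=q^{-2m}v_{m,n+1},& z\,v_{m,n+1}&=q^{2m-4}(1-q^{4n+4})\,v_{mn},
\end{aligned}
\end{equation}
where the formulas for $c$ and $z$ come from the expressions for $cb$ and $zy$ in (\ref{GWA}).
These two formulas show that all $v_{mn}$ are non-zero. They are linearly independent, since the pair $(a,s)$ has distinct eigenvalues on them.

For large $m,n$, the vector $b^{[k]}y^{[l]}v_{mn}$ is a non-zero multiple of $v_{m+k,n+l}$. So if $x$ acts by zero, then
$$
p_{kl}\bigl(-q^{2i+2j-2},\,q^{4j-4}\bigr)=0\qquad\mbox{for all large } i,j .
$$
Varying $i$, we see that $p_{kl}(\,\cdot\,,q^{4j-4})=0$ for every large $j$. Varying $j$, we conclude that $p_{kl}=0$.
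\end{proof}

\begin{thm}[Mudrov \cite{M3}]
\label{main}
The image of $\C_\hbar[G]$ in $\End(M_\la)$ is a $U_\hbar(\g)$-equivariant quantization of $\C[\Sph^4]$.
It is isomorphic to each of the following:
\begin{enumerate}
\item[(a)] the algebra $\A$;
\item[(b)] the quotient of $\C_\hbar[G]$ by the relations $K^2=q^{-4}$, $\Tr_q(K)=0$;
\item[(c)] the quotient of the subalgebra of $U_\hbar(\g)$ generated by the entries of $\Q$ by the relations $\Q^2=q^{-4}$, $\Tr_q(\Q)=0$.
\end{enumerate}
\end{thm}
\begin{proof}
Denote the quotients in (b) and (c) by $\A'$ and $\A''$. By Lemma \ref{linear}, in $\A'$ we have $K=X(a,b,c,y,z)$ for some
elements $a,b,c,y,z$. They generate $\A'$, and they satisfy (\ref{A}) because $K^2=q^{-4}$.
Together with Proposition \ref{relations}, this gives homomorphisms
$$
\A\twoheadrightarrow\A'\twoheadrightarrow\A''\to\End(M_\la).
$$
The elements $a,c,z$ act on $M_\la$ as $\Q_{11},\Q_{21},\Q_{31}$, so (\ref{lead}) with $j=1$ says that $av=-q^{-2}v$ and $cv=zv=0$.
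Since $v\ne0$, Lemma \ref{Fock} shows that the composite map is injective and that $\A$ is free over $\C[[\hbar]]$.
Hence $\A$, $\A'$, $\A''$ and the image of $\C_\hbar[G]$ are all isomorphic.

At $q=1$ the relations (\ref{A}) say precisely that the generators commute and $a^2+bc+yz=1$. So $\A/\hbar\A=\C[\Sph^4]$, and $K$
reduces to the coordinate matrix $A$. The first relation in (\ref{RE}) can be written as $R_{21}K_1RK_2=K_2R_{21}K_1R$, and its term of order
$\hbar$ is the bracket (\ref{PB}). Finally, the ideal defining $\A'$ is generated by an invariant element and the entries of an
invariant matrix. It is therefore $U_\hbar(\g)$-stable, and $\A'$ inherits an action deforming conjugation.
\end{proof}

Irreducibility of $M_\la$ was not used above and comes as a by-product.

\begin{corollary}
The vectors $v_{mn}$ form a basis of $M_\la$, and $M_\la$ is irreducible.
\end{corollary}
\begin{proof}
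The operator $\Q_{ij}$ has weight $\nu_j-\nu_i$, so $v_{mn}$ has weight $\la-m\al-n\gm$. The $\F$-span $N$ of these vectors equals $\F\A v$,
by (\ref{Fockrep}) and the equalities $cv_{0n}=zv_{m0}=0$. It is thus stable under all $\Q_{ij}$ and $q^{-h_\mu}$.
For $\mu=\al,\bt$, the identity $[\Delta(f_\mu),\Q]=0$ expresses $[f_\mu,\Q_{ij}]$ through these operators. Moreover, $f_\bt v=0$ and
$f_\al v\in\F v_{10}$, because $M_\la[\la-\al]$ is one-dimensional. Induction on $m+n$ gives $f_\mu v_{mn}\in N$, whence $N=M_\la$.
A non-zero submodule contains a weight vector, hence some $v_{mn}$. Applying $c^mz^n$ we see that it contains $v$.
\end{proof}

\begin{remark}
All coefficients in (\ref{Fockrep}) lie in $\C[[\hbar]]$. The quantum sphere therefore acts faithfully on the free
$\C[[\hbar]]$-module spanned by the $v_{mn}$, so its operator realization does not require inverting $\hbar$.
\end{remark}

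\end{document}
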